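\documentclass[reqno, oneside]{amsart}
\usepackage{amssymb}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{nul}{}[section]
\newtheorem{dfn}[nul]{Definition}
\newtheorem{rmk}[nul]{Remark}
\newtheorem{cnstr}[nul]{Construction}
\newtheorem{exm}[nul]{Example}
\newtheorem{qst}{Question}
\theoremstyle{plain}
\newtheorem{thm}[nul]{Theorem}
\newtheorem{prop}[nul]{Proposition}
\newtheorem{lem}[nul]{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Aoo}{\mathbb{A}_\infty}
\newcommand{\J}{\mathcal{J}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Sp}{\mathrm{Sp}}
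\newcommand{\St}{\mathrm{St}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\Fil}{\mathbf{Fil}}
\newcommand{\Gr}{\mathbf{Gr}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Multiplicative Stable Splittings of Loops on Complex Stiefel Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hahn and Yuan proved that the Mitchell--Richter splitting of $\Sigma^\infty_+\Omega SU(n)$ is $\Aoo$. We extend this to the loop space of every complex Stiefel manifold, and to genuine $G$-spectra for every compact Lie group $G$. We also prove that the Bott filtration of the space $\Omega SU(n)$ is $\E_2$, but not $\E_3$. Its suspension splits as a filtered $\E_2$-algebra over complex bordism, and fails to do so over the $p$-local sphere for every prime $p$ and every $n\ge 2$. This answers two questions of Hahn and Yuan and gives an answer to a third. The $\Aoo$ splitting rests on a model of the filtration by monotone loops and on a vanishing theorem for maps between homogeneous functors. The $\E_2$ structure comes from the fusion of lattices with a bounded pole in one coordinate.
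\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

We study the loop space of the Stiefel manifold $\St(V;W)$ of isometric embeddings $V\to V\oplus W$, where $V$ and $W$ are finite dimensional Hermitian vector spaces. The base point is the inclusion. Taking $V=\CC$ gives the odd spheres, and $\St(\CC^{n-1};\CC)$ is $SU(n)$.

Let $M_k(V)$ be the space of based loops $\theta\colon S^1\to U(V)$ that are polynomial in $z\in S^1$ and have determinant $z^k$. The \emph{Mitchell--Richter filtration}
$$*=S_0(V;W)\subset S_1(V;W)\subset S_2(V;W)\subset\cdots\subset\Omega\St(V;W)$$
is defined by
$$S_k(V;W)=\{\theta|_V : \theta\in M_j(V\oplus W),\ j\le k\}.$$
Mitchell and Richter showed that its union is weakly equivalent to $\Omega\St(V;W)$ when $W\neq0$, and that $S_k/S_{k-1}$ is the Thom space $M_k(V)^{\Hom(\xi_k,W)}$ for a bundle $\xi_k$ of rank $k$; see \cite{Crabb,Arone}. For $W=\CC$ this is the \emph{Bott filtration} of $\Omega SU(n)$ \cite{Mitchell,Segal}, which they proved to split stably \cite{CrabbMitchell}. Arone \cite{Arone} obtained a stable splitting for all $V$ and $W$ from Weiss calculus.

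The main theorem of Hahn and Yuan \cite[Theorem 1.6]{HY} is that the stable Bott filtration is equivalent to its associated graded as a filtered $\Aoo$-ring. Their construction of the filtered multiplication uses the affine Grassmannian, and does not apply to other Stiefel manifolds. They ask whether the general filtration is $\Aoo$, and what the equivariant form of their theorem should be \cite[Questions 2 and 4]{HY}. Our main result addresses both.

\begin{thm}\label{thm:A}
Let $G$ be a compact Lie group, and let $V$ and $W$ be unitary representations of $G$.
\begin{enumerate}
\item The Mitchell--Richter filtration $\{S_k(V;W)\}$ is an $\Aoo$-algebra in filtered $G$-spaces, and its inclusion in $\Omega\St(V;W)$ is an $\Aoo$-map.
\item As an $\Aoo$-algebra in filtered genuine $G$-spectra, $\Sigma^\infty_+\{S_k(V;W)\}$ is equivalent to its associated graded.
\item If every irreducible summand of $V$ occurs in $W$, this yields an equivalence of $\Aoo$-rings in genuine $G$-spectra
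$$\Sigma^\infty_+\Omega\St(V;W)\simeq\bigvee_{k\ge0}\Sigma^\infty M_k(V)^{\Hom(\xi_k,W)}.$$
Otherwise, $\Sigma^\infty_+\Omega\St(V;W)$ does not underlie any graded $\Aoo$-ring whose weight zero part is the sphere.
\end{enumerate}
\end{thm}

\begin{exm}
For $G$ trivial, the condition in (3) holds whenever $W\ne0$, and $W=\CC$ is the theorem of Hahn and Yuan. For $V=\CC$ with trivial action, (3) is the James splitting of $\Omega\Sigma S^W$, and the condition says that $S^W$ is $G$-connected.
\end{exm}

\begin{rmk}
Equivariant forms of these splittings go back to Crabb \cite{Crabb}, who conjectured an equivariant splitting of the loop space; see the account in \cite{Tynan}. Tynan \cite{Tynan} proved an additive splitting for the action of $C_2$ by complex conjugation, which is not one of the actions considered here. For equivariant versions of Miller's splitting \cite{Miller} of the Stiefel manifolds themselves, see \cite{Crabb,Ullman,Schwede}.
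\end{rmk}

The space $\Omega SU(n)$ is a double loop space, and \cite[Question 1]{HY} asks whether the Bott filtration is $\E_2$. It is, already before suspension.

\begin{thm}\label{thm:B}
Let $n\ge2$. The Bott filtration underlies an $\E_2$-algebra in filtered spaces whose colimit is $\Omega^2BSU(n)$ with its usual $\E_2$ structure. It underlies no $\E_3$-algebra in filtered spaces inducing the usual product on $\Omega SU(n)$.
\end{thm}

The associated graded is therefore an $\E_2$-ring, and one can ask for a filtered $\E_2$ splitting.

\begin{thm}\label{thm:C}
Let $n\ge2$, and let $A$ be the suspension spectrum of the filtered $\E_2$-algebra of Theorem \ref{thm:B}.
\begin{enumerate}
\item Let $R$ be an $\E_\infty$-ring that receives an $\E_2$-map from an $\E_2$-ring with homotopy in even degrees; for example, $R=MU$. Then $R\wedge A$ is equivalent to its associated graded as a filtered $\E_2$-$R$-algebra.
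\item For every prime $p$, the $\E_2$-ring $\Sigma^\infty_+\Omega SU(n)_{(p)}$ underlies no graded $\E_2$-ring whose weight zero part is $\Sph_{(p)}$. In particular $A_{(p)}$ is not $\E_2$-split.
\end{enumerate}
\end{thm}

Part (1) refines the unfiltered equivalence over $MU$ of \cite[Theorem 1.10]{HY}. Part (2) extends \cite[Theorem 1.9]{HY}, which is proved by a $2$-primary computation for $n\ge4$.

The proof of Theorem \ref{thm:A} has two steps. The first is to construct the filtered product. Polynomial loops can be multiplied pointwise, but not concatenated. In Section \ref{sec:mon} we show that they can be replaced by the \emph{monotone} loops, those with $-i\gamma^{-1}\gamma'\ge0$, which admit both operations. The Mitchell--Richter filtration is a bar construction for the pointwise product (Section \ref{sec:MR}), and concatenation then makes it $\Aoo$.

The second step is the splitting. Like Arone and Hahn--Yuan, we let $W$ vary. We do not construct a Weiss tower, however. We prove directly in Section \ref{sec:hom} that there are no equivariant stable maps from a homogeneous functor to one of lower degree. It follows formally that the associated graded functor is fully faithful on the filtrations in question, so that every multiplicative structure on them splits. Theorems \ref{thm:B} and \ref{thm:C} are proved in Sections \ref{sec:E2}--\ref{sec:obs}.

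We do not treat the motivic question of \cite{HY}, and the following also remains open here.

\begin{qst}
For exactly which $\E_\infty$-rings $R$ is $R\wedge A$ split as a filtered $\E_2$-algebra?
\end{qst}

\subsection*{Notation and conventions}
\begin{enumerate}
\item Categories are $\infty$-categories unless described as topological. We write $\map$ for mapping spectra and $\Sp_G$ for genuine $G$-spectra. Subgroups are closed.
\item Loops are defined on the unit circle, with coordinate $z=e^{it}$, and are based at $z=1$.
\item $\J$ is the topological category of finite dimensional Hermitian spaces and isometric embeddings.
\item We use without comment that a compact smooth $G$-manifold is a finite $G$-CW complex \cite{Illman}, and that compact semialgebraic pairs can be triangulated.
\end{enumerate}

\section{Filtered Algebras and Equivariant Functors}\label{sec:fil}

\subsection{Filtered algebras}
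For a presentably symmetric monoidal category $\C$, let $\Fil(\C)$ and $\Gr(\C)$ be the categories of sequences $X_0\to X_1\to\cdots$ and of families $(X_k)_{k\ge0}$, under Day convolution. We call $k$ the \emph{weight}, and write $N(k)$ for an object $N$ placed in weight $k$. Spaces are unpointed and carry the Cartesian product.

Suppose that $\C$ is stable. The forgetful functor $\res\colon\Fil(\C)\to\Gr(\C)$ has a left adjoint $I$. Both $I$ and the associated graded functor $\gr$ are symmetric monoidal and preserve colimits, $\gr I\simeq\mathrm{id}$, and the projection $\res\to\gr$ is a transformation of lax symmetric monoidal functors; see \cite[\S3]{LurieRot} and \cite[\S2]{HY}. A filtered $\E_m$-algebra $A$ is \emph{$\E_m$-split} if it is equivalent to $I\gr A$. We identify $\E_1$ with $\Aoo$.

All of our filtered algebras arise as follows.

\begin{cnstr}\label{cnstr:bar}
Let a graded topological monoid $N=\coprod N_k$ act on the right of a graded space $X=\coprod X_k$, with weights adding. Consider the simplicial space whose $q$-simplices are the tuples $(x,g_1,\dots,g_q)\in X\times N^q$ of total weight at most $k$. Faces multiply adjacent entries or delete $g_q$, and degeneracies insert the identity. Let $\B_k(X,N)$ be its homotopy colimit. These spaces form a filtered space $\B(X,N)$, which is invariant under weak equivalences of $X$ and $N$. An $N$-invariant map $X\to Y$ induces a map from $\B(X,N)$ to the constant filtration on $Y$.

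Suppose that the little $m$-discs operad acts on $X$ and $N$, with weights adding, and that the unit, product and action maps are maps of algebras. Each simplicial level is then a filtered $\E_m$-algebra, by the universal property of Day convolution \cite[\S2.2.6]{HA}. Geometric realizations of algebras are computed on underlying objects, so $\B(X,N)$ is a filtered $\E_m$-algebra. If $X\to Y$ is a map of algebras, so is $\B(X,N)\to Y$.
\end{cnstr}

\begin{lem}\label{lem:formal}
Let $\C$ be stable, and let $\D_0,\D_1,\dots$ be localizing subcategories. Suppose that $\D_0$ contains the unit, that $\D_j\wedge\D_k\subset\D_{j+k}$, and that $\map(X,Y)=0$ for $X\in\D_k$, $Y\in\D_j$ and $j<k$. Then every filtered $\E_m$-algebra $A$ with $\gr_kA\in\D_k$ for all $k$ is $\E_m$-split.
\end{lem}

\begin{proof}
Let $\mathcal{A}\subset\Fil(\C)$ be the full subcategory of those $X$ with $\gr_kX\in\D_k$ for all $k$. It contains the unit and is closed under products for the Day convolution. We claim that
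$$\map(X,Y)\longrightarrow\map(\gr X,\gr Y)$$
is an equivalence for $X,Y\in\mathcal{A}$. If $X=I(N(k))$ with $N\in\D_k$, this is the map $\map(N,Y_k)\to\map(N,\gr_kY)$. Its fiber $\map(N,Y_{k-1})$ vanishes by hypothesis. A general $X$ is the colimit of its truncations $X_0\to\cdots\to X_k=X_k=\cdots$, whose successive cofibers are the $I((\gr_kX)(k))$. This proves the claim.

Thus $\gr$ is symmetric monoidal and fully faithful on $\mathcal{A}$, and so it is fully faithful on $\E_m$-algebras in $\mathcal{A}$. The algebras $A$ and $I\gr A$ lie in $\mathcal{A}$ and have the same associated graded.
\end{proof}

\subsection{Equivariant functors}
A \emph{$\J$-space} is a continuous functor from $\J$ to $G$-spaces. If $X$ is a $\J$-space and $U$ is a unitary representation of a subgroup $H\subset G$, then $H$ acts diagonally on $X(U)$. The functor $X\mapsto X(U)^H$ is corepresented by
$$O_{H,U}=G\times_H\J(U,-).$$
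Let $\X_G$ be the category of presheaves on the full topological subcategory spanned by the $O_{H,U}$. Every $\J$-space determines an object of $\X_G$. Equivalences, limits and colimits are detected on the spaces $X(U)^H$. Maps out of a complex with cells $O_{H,U}\times D^q$ are computed by the point-set mapping space, as one sees by induction on cells; compare \cite{DK}. For finite groups, functors of this kind are the input to the equivariant Weiss calculus of Bhattacharya and Hu \cite{BH}.

We regard $G$-spaces as constant functors. Let $\C_G$ be obtained from the pointed objects of $\X_G$ by inverting all representation spheres $S^\rho$ of $G$ under the smash product \cite[\S2]{Robalo}, \cite[\S6.1]{Hoyois}. This is a stable, presentably symmetric monoidal category under $\Sp_G$. Smashing with $S^\rho$ preserves finite complexes. So if $X$ is a finite pointed complex, then $\Sigma^\infty X$ is compact, and $\map(\Sigma^\infty X,\Sigma^\infty Y)$ has $d$th space
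\begin{equation}\label{eq:maps}
\colim_\rho\Map_*\big(S^\rho\wedge X,\ S^{\rho\oplus\mathbb{R}^d}\wedge Y\big).
\end{equation}
Evaluation at a unitary $G$-representation $W$ preserves products and colimits, and is the identity on constant functors. It therefore extends to a symmetric monoidal, colimit preserving functor $\C_G\to\Sp_G$. Finally, induction and restriction extend to an adjunction between $\C_H$ and $\C_G$. This is because both commute with smashing by $G$-spaces, and every representation of $H$ is a summand of a restricted one.

\section{The Mitchell--Richter Filtration}\label{sec:MR}

The spaces $M_k(V)$ form a graded monoid $M(V)$ under pointwise multiplication. Let $Q_k(V)$ be the Quot scheme of submodules $E\subset V[z]$ of codimension $k$. It is topologized by embedding it in a Grassmannian, sending $E$ to its subspace of polynomials of degree at most $k$. The characteristic polynomial of $z$ on $V[z]/E$ defines a proper map $Q_k(V)\to\CC^k$. We recall that $\theta\mapsto\theta V[z]$ is a homeomorphism from $M_k(V)$ onto the fiber over $z^k$ \cite[\S8.3]{PS}, \cite{Segal}. For $V=\CC^n$, this fiber is the Schubert variety called $F_{n,k}$ in \cite{HY}.

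\begin{lem}\label{lem:quot}
Let $Q_k^\circ(V)\subset Q_k(V)$ be the locus where the characteristic polynomial has all its roots in the open unit disc. The inclusions $M_k(V)\subset Q_k^\circ(V)\subset Q_k(V)$ are weak equivalences.
\end{lem}

\begin{proof}
Rescaling the affine line by $s\in(0,1]$ preserves all three spaces. The compact algebraic set $M_k(V)$ is a deformation retract of some neighborhood in $Q_k^\circ(V)$. By properness, rescaling moves any compact set into this neighborhood. The relative homotopy groups therefore vanish.
\end{proof}

Put $u=z^{-1}$. The loop $\theta^{-1}=\theta^*$ is polynomial in $u$, so we may also describe $\theta\in M_k(V)$ by the submodule $E_\theta=\theta^{-1}V[u]\subset V[u]$. Let $\xi_k$ be the bundle on $M_k(V)$ with fiber $V[u]/E_\theta$, which we metrize as the $L^2$ orthogonal complement of $E_\theta$. We regard $M(W)$ as a submonoid of $M(V\oplus W)$, acting as the identity on $V$.

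The second part of the next lemma is the Mitchell--Richter description of the filtration quotients. We include a proof since we need its naturality.

\begin{lem}\label{lem:lift}
\begin{enumerate}
\item Every $\gamma\in\bigcup_kS_k(V;W)$ has a lift $\theta_0\in M(V\oplus W)$ such that its lifts to $M(V\oplus W)$ are exactly the loops $\theta_0\eta$ with $\eta\in M(W)$. In particular, $\theta_0$ is the unique lift of least weight.
\item There is a $U(V)$-equivariant homeomorphism, natural in $W\in\J$,
$$S_k(V;W)/S_{k-1}(V;W)\cong M_k(V)^{\Hom(\xi_k,W)}.$$
\end{enumerate}
\end{lem}

\begin{proof}
Choose a lift $\theta$. The projection of $E_\theta$ to $W[u]$ equals $\eta^{-1}W[u]$ for some $\eta\in M(W)$. Put $\theta_0=\theta\eta^{-1}$. Then $\theta_0^{-1}(V\oplus W)[u]=\eta E_\theta$ is contained in $(V\oplus W)[u]$, so $\theta_0\in M(V\oplus W)$. Moreover $E_{\theta_0}$ projects onto $W[u]$. Any other lift has the form $\theta_0\eta'$, with $\eta'$ a Laurent polynomial loop in $U(W)$. Its submodule projects onto $\eta'^{-1}W[u]$, which must lie in $W[u]$. Hence $\eta'\in M(W)$, proving (1).

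It follows that restriction is a bijection onto $S_k\setminus S_{k-1}$ from the set of $\theta\in M_k(V\oplus W)$ for which $V[u]\to(V\oplus W)[u]/E_\theta$ is surjective. This set is the full preimage of $S_k\setminus S_{k-1}$ in the compact space $M_k(V\oplus W)$, so the bijection is a homeomorphism. Such a $\theta$ amounts to a point $E'=E_\theta\cap V[u]$ of $M_k(V)$ together with an arbitrary linear map $W\to V[u]/E'$. An embedding $W\subset W'$ extends this linear map by zero on $W^\perp$. Taking adjoints and one-point compactifications gives (2).
\end{proof}

Now let $G$ act on $V$. Then $S_k(V;-)$, $M(V\oplus-)$, $M(-)$ and $\Omega\St(V;-)$ are $\J$-spaces, and we may perform Construction \ref{cnstr:bar} in $\X_G$.

\begin{prop}\label{prop:bar}
Restriction to $V$ induces an equivalence of filtered objects of $\X_G$
$$\B\big(M(V\oplus-),M(-)\big)\longrightarrow\{S_k(V;-)\}.$$
\end{prop}

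\begin{proof}
Fix a representation $W$ of $H\subset G$, and take $H$-fixed points. Since $M_0(W)$ is a point, the degeneracies are inclusions of unions of components, and there are no nondegenerate simplices above dimension $k$. So the homotopy colimit $\B_k$ is the ordinary realization. It is built by finitely many attachments of compact polyhedra along subpolyhedra, and is therefore a compact absolute neighborhood retract (ANR). The target $S_k(V;W)^H$ is a compact semialgebraic set.

Let $\gamma$ be a point of the target. Its minimal lift $\theta_0$ is $H$-fixed, by uniqueness; let $d\le k$ be its weight. By Lemma \ref{lem:lift}(1), the fiber over $\gamma$ is the realization $\B_{k-d}(M(W)^H,M(W)^H)$. This is again a compact ANR. It is contractible by the extra degeneracy $(\eta_0,\dots,\eta_q)\mapsto(1,\eta_0,\dots,\eta_q)$. A surjection of compact ANRs whose fibers are contractible ANRs is a weak equivalence, by Smale's theorem \cite{Smale}.
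\end{proof}

\section{Monotone Loops and the \texorpdfstring{$\Aoo$}{A-infinity} Filtration}\label{sec:mon}

For a smooth loop $a$ of linear isometric embeddings, set $\omega(a)=-ia^*\partial_ta$. This is a loop of Hermitian operators, and
\begin{equation}\label{eq:omega}
\omega(ab)=b^*\omega(a)b+\omega(b).
\end{equation}
If $a$ extends holomorphically over the unit disc $D_+$, then $\omega(a)\ge0$. Indeed, $\langle\omega(a)v,v\rangle$ is half the radial derivative of $|av|^2$, and $|av|\le|v|$ on $D_+$ by the maximum principle. Likewise $\omega(a)\le0$ if $a$ extends over the complementary disc $D_-\subset\mathbb{P}^1$.

\begin{dfn}
A smooth unitary loop $\gamma$ is \emph{monotone} if $\omega(\gamma)\ge0$. Let $\cP_k(V)$ be the space of based monotone loops in $U(V)$ whose determinant has winding number $k$, with the $C^\infty$ topology.
\end{dfn}

By the preceding remarks, $\cP(V)=\coprod_k\cP_k(V)$ is a monoid containing $M(V)$.

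\begin{thm}\label{thm:mon}
The inclusion $M_k(V)\subset\cP_k(V)$ is a $U(V)$-equivariant weak equivalence.
\end{thm}

Let $\cH_\pm$ be the ring of smooth functions on the circle that extend holomorphically over $D_\pm$. We use three classical facts; see \cite[Chapters 6 and 8]{PS}.
\begin{itemize}
\item (Birkhoff) A smooth loop in $GL_n(\CC)$ factors as $\gamma_-z^\mu\gamma_+$, with $\gamma_\pm\in GL_n(\cH_\pm)$ and $z^\mu=\diag(z^{\mu_1},\dots,z^{\mu_n})$.
\item (Wiener--Hopf) A smooth loop of positive definite matrices is $b^*b$ for some $b\in GL_n(\cH_\pm)$, for either choice of sign. The factor $b$ is unique up to a constant unitary matrix and can be chosen continuously.
\item Toeplitz operators with smooth invertible symbol are Fredholm on each Sobolev space, with smooth kernel, and depend continuously on the symbol. In a family of surjective ones, the kernels therefore vary continuously, and there are locally continuous right inverses.
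\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:mon}]
Let $H\subset U(V)$, and write $V=\bigoplus_\chi V_\chi\otimes\chi$ with $\chi$ irreducible. The $H$-fixed points of $M(V)$ and $\cP(V)$ are $\prod_\chi M(V_\chi)$ and $\prod_\chi\cP(V_\chi)$. So it suffices to prove the nonequivariant statement. Take $V=\CC^n$, and drop it from the notation. We will construct a space that maps with convex fibers to both $\cP_k$ and $Q_k$.

\emph{Step 1: the Birkhoff exponents of $\gamma\in\cP_k$ are nonnegative.} Put $\partial=-i\partial_t$. Suppose that $f\in\cH_+^n$ and $\gamma f\in z^{-1}\cH_-^n$. For the $L^2$ inner product,
$$-\|f\|^2\ \ge\ \langle\partial(\gamma f),\gamma f\rangle=\langle\partial f,f\rangle+\langle\omega(\gamma)f,f\rangle\ \ge\ 0,$$
so $f=0$. If some $\mu_j$ were negative, the $j$th column of $\gamma_+^{-1}$ would be a nonzero such $f$. Hence $\mu_j\ge0$ and $\sum\mu_j=k$.

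\emph{Step 2: the correspondence.} Let $\widetilde\cP$ be the space of pairs $(\gamma,\phi)$ such that $\gamma\in\cP_k$, the matrix $\phi$ has entries in $\cH_-$, the value $\phi(\infty)$ is positive definite, and $\psi=\phi\gamma$ has entries in $\cH_+$. The fibers of $\widetilde\cP\to\cP_k$ are convex.

Consider the Toeplitz operator taking a matrix $\phi_1$ over $z^{-1}\cH_-$ to the negative Fourier part of $\phi_1\gamma$. It is surjective, by the Birkhoff factorization and Step 1. We can therefore solve for $\phi=1+\phi_1$ continuously, locally in $\gamma$. A partition of unity gives a global section, and the straight line homotopy shows that $\widetilde\cP\to\cP_k$ is a homotopy equivalence.

\emph{Step 3: a second description of $\widetilde\cP$.} Let $\cE$ be a holomorphic vector bundle on $\mathbb{P}^1$, and let $h$ be a smooth Hermitian metric on its restriction to the circle. By Wiener--Hopf factorization, $\cE$ has holomorphic frames $e_\pm$ over $D_\pm$ that are orthonormal on the circle. Each is unique up to a constant unitary matrix. Write $e_+=e_-\gamma$, and call $h$ \emph{admissible} if $\gamma$ is monotone.

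A point $E\in Q_k$ determines a locally free subsheaf $\cE\subset\cO^n$, equal to $\cO^n$ near $\infty$. We claim that $\widetilde\cP$ is homeomorphic to the space of pairs $(E,h)$ with $h$ admissible. Given $(E,h)$, let $\psi$ and $\phi$ be the matrices of $\cE\to\cO^n$ in the frames $e_+$ and $e_-$. Then $\psi=\phi\gamma$, and the conditions $\phi(\infty)>0$ and $\gamma(1)=1$ determine the frames uniquely. This is continuous in $(E,h)$, because $\cE$ has frames over $D_\pm$ that vary continuously, locally in $E$.

Conversely, given $(\gamma,\phi)$, the matrix
$$\varpi=\psi\gamma_+^{-1}=\phi\gamma_-z^\mu$$
is polynomial, and its determinant has degree $\sum\mu_j$ because $\phi(\infty)$ is invertible. Put $E=\varpi\,\CC[z]^n$. The frames $\varpi\gamma_+$ and $\varpi z^{-\mu}\gamma_-^{-1}$ of $\cE$ differ by $\gamma$, and we let $h$ be the metric for which they are orthonormal. The two constructions are inverse. To see that the second is continuous, note that the polynomials of degree at most $k$ in $E$ form the space
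$$\psi\cdot\{f\in\cH_+^n:\gamma f\in z^k\cH_-^n\}.$$
The space in braces is the kernel of a Toeplitz operator that is surjective because all $\mu_j\le k$. It therefore varies continuously. The sections $\psi f$ generate $E$, and $h(\psi f)=|f|^2$. So $E$ and $h$ vary continuously.

\emph{Step 4: convexity.} Let $\sigma\colon\cE\to\cE'$ be holomorphic and fiberwise injective over the circle. We claim that the pullback of an admissible metric on $\cE'$ is admissible. In orthonormal frames, $\sigma$ is given by loops of isometric embeddings $a_\pm$, holomorphic on $D_\pm$, with $a_-\gamma=\gamma'a_+$. Here $\gamma'$ is the transition loop of $\cE'$. By \eqref{eq:omega},
$$\omega(\gamma)=a_+^*\omega(\gamma')a_++\omega(a_+)-\gamma^*\omega(a_-)\gamma\ \ge\ 0,$$
as claimed.

Applying this to the diagonal $\cE\to\cE\oplus\cE$ shows that the admissible metrics on $\cE$ form a convex set. For $E\in Q_k$, the dual $\cE^\vee$ contains $\cO^n$ with torsion quotient. It is therefore globally generated, with $n+k$ independent sections. Choose a metric on the vector bundle $E\mapsto H^0(\cE^\vee)^*$ over $Q_k$. Pulling back along $\cE\to H^0(\cE^\vee)^*\otimes\cO$ gives an admissible metric that depends continuously on $E$. So $\widetilde\cP\to Q_k$ has convex fibers and a section, and is a homotopy equivalence.

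Finally, $\theta\mapsto(\theta,1)$ lifts the inclusion $M_k\subset\cP_k$ to $\widetilde\cP$. Its composite to $Q_k$ is the weak equivalence of Lemma \ref{lem:quot}.
\end{proof}

\begin{thm}\label{thm:Aoofil}
The filtration $\{S_k(V;-)\}$ is an $\Aoo$-algebra in $\Fil(\X_G)$, and its inclusion in $\Omega\St(V;-)$ is an $\Aoo$-map.
\end{thm}

\begin{proof}
Let $\cP^\flat(V)\subset\cP(V)$ be the submonoid of loops all of whose derivatives vanish at the base point. Choose a smooth nondecreasing surjection $r\colon[0,2\pi]\to[0,2\pi]$ that is constant near both ends. Reparametrization by $(1-s)\,\mathrm{id}+sr$ preserves both $\cP$ and $\cP^\flat$, so the inclusion is an equivariant homotopy equivalence. Proposition \ref{prop:bar} and Theorem \ref{thm:mon} now give equivalences over $\Omega\St(V;-)$:
$$\{S_k(V;-)\}\xleftarrow{\ \sim\ }\B\big(M(V\oplus-),M(-)\big)\xrightarrow{\ \sim\ }\B\big(\cP(V\oplus-),\cP(-)\big)\xleftarrow{\ \sim\ }\B\big(\cP^\flat(V\oplus-),\cP^\flat(-)\big).$$
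The little intervals operad acts on $\cP^\flat$ by concatenation. This action adds weights, and commutes strictly with pointwise products, with isometric embeddings, and with restriction to $V$. Apply Construction \ref{cnstr:bar} to the last term.
\end{proof}

\section{Maps Between Homogeneous Functors}\label{sec:hom}

For a unitary representation $\xi$ of a subgroup $H\subset G$, define a pointed functor
$$T_\xi(W)=S^{\Hom(\xi,W)}.$$
We omit $\Sigma^\infty$ in this section. Let $\D_k(G)\subset\C_G$ be the localizing subcategory generated by the objects $G_+\wedge_HT_\xi$ with $\dim\xi=k$.

If $\xi$ is a Hermitian $G$-bundle of rank $k$ over a $G$-space $B$, then $B^{\Hom(\xi,-)}$ lies in $\D_k(G)$. To see this, replace $B$ by a $G$-CW approximation and filter by skeleta. It follows that $\D_j(G)\wedge\D_k(G)\subset\D_{j+k}(G)$, and that restriction carries $\D_k(G)$ into $\D_k(H)$. Also, $\D_0(G)$ contains the unit.

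\begin{thm}\label{thm:orth}
If $X\in\D_k(G)$, $Y\in\D_j(G)$ and $j<k$, then $\map(X,Y)=0$.
\end{thm}

For the trivial group, this is a form of the basic property of homogeneous functors in Weiss calculus \cite{Weiss}. We first treat the essential case, using a rank filtration and functional calculus in the manner of \cite{Miller,Crabb,Ullman}.

\begin{lem}\label{lem:orth}
Let $\xi$ and $\zeta$ be unitary $G$-representations. Then $T_\xi$ is compact in $\C_G$. If $\dim\zeta<\dim\xi$, then $\map(T_\xi,T_\zeta)=0$.
\end{lem}

\begin{proof}
Let $T^r\subset T_\xi$ consist of the base point and the maps of rank at most $r$. A map $\xi\to W$ of rank $r$ is uniquely of the form $\alpha P$, where $P\ge0$ is an operator on $\xi$ whose image $U$ has dimension $r$, and $\alpha\in\J(U,W)$. Reparametrize eigenvalues by $[0,\infty]\cong[0,1]$. The positive definite operators on $U$ then become the interior of the disc $\{0\le P\le1\}$ in the space $\Herm(U)$ of Hermitian operators. Thus $T^r$ is obtained from $T^{r-1}$ by attaching, along its boundary, a bundle over the Grassmannian $\mathrm{Gr}_r(\xi)$ with fiber $D(\Herm U)\times\J(U,-)$.

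So $T_\xi$ is a finite complex, and is compact. By the Yoneda lemma, maps from $T^r/T^{r-1}$ to a pointed $\J$-space $Y$ are equivariant sections of the bundle over $\mathrm{Gr}_r(\xi)$ with fiber $\Map_*(S^{\Herm U},Y(U))$.

Let $Z$ be the one-point compactification of the $G$-space
$$\{(P,f)\in\Herm(\xi)\times\Hom(\zeta,\xi): P\ge0,\ Pf=0\}.$$
Filter it by the rank of $P$. As above, $Z^r$ is obtained from $Z^{r-1}$ by attaching a disc bundle, and $Z^r/Z^{r-1}$ is the Thom space of $\Herm(U)\oplus\Hom(\zeta,U^\perp)$ over $\mathrm{Gr}_r(\xi)$.

Given a natural map $\varphi\colon S^\rho\wedge T_\xi\to S^{\rho\oplus\mathbb{R}^d}\wedge T_\zeta$, evaluate it at $W=\xi$ and define a $G$-map
$$S^\rho\wedge Z\longrightarrow S^{\rho\oplus\mathbb{R}^d}\wedge S^{\Hom(\zeta,\xi)},\qquad(v,P,f)\longmapsto\varphi_\xi(v,P)+f.$$
By naturality, the $\Hom(\zeta,\xi)$ component of $\varphi_\xi(v,P)$ has image in the image of $P$. The two summands are therefore orthogonal, and the formula is continuous at infinity. By \eqref{eq:maps}, we obtain compatible maps of spectra
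$$\Psi_r\colon\map_{\C_G}(T^r,T_\zeta)\longrightarrow\map_{\Sp_G}\big(Z^r,S^{\Hom(\zeta,\xi)}\big).$$
On the $r$th filtration quotients, the induced map is given on sections over $\mathrm{Gr}_r(\xi)$ by fiberwise suspension:
$$\map\big(S^{\Herm U},S^{\Hom(\zeta,U)}\big)\longrightarrow\map\big(S^{\Herm U}\wedge S^{\Hom(\zeta,U^\perp)},\ S^{\Hom(\zeta,U)}\wedge S^{\Hom(\zeta,U^\perp)}\big).$$
Over an orbit $G/H$, this is an equivalence because representation spheres are invertible in $\Sp_H$. Induction over the cells of $\mathrm{Gr}_r(\xi)$, and then over $r$, shows that each $\Psi_r$ is an equivalence.

It remains to contract $Z$ when $\dim\zeta<\dim\xi$. Write $x_+=\max(x,0)$. For $s\ge0$, put
$$P_s=(P-ff^*+s)_+,$$
and let $f_s$ be obtained from $f$ by replacing each singular value $\sigma$ with $\sqrt{(\sigma^2-s)_+}$. These are continuous and equivariant, and $(P_0,f_0)=(P,f)$. The operator $f_sf_s^*$ is the negative part of $P-ff^*+s$, so $P_sf_s=0$. Since $f$ is not surjective, the operator norms satisfy
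$$\|P_s\|=\|P\|+s,\qquad\|f\|^2\le\|f_s\|^2+s.$$
Hence $(P,f,s)\mapsto(P_s,f_s)$ is proper. It extends to a $G$-homotopy from the identity of $Z$ to the constant map at the base point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orth}]
Compact Lie groups satisfy the descending chain condition, so we may assume the theorem for all proper subgroups of $G$. By adjunction, it then holds when $X=G_+\wedge_HT_\xi$ with $H\neq G$. We are left with $X=T_\xi$ for a $G$-representation $\xi$. Since this object is compact, we may take $Y=G_+\wedge_LT_\zeta$ with $\dim\zeta=j$. If $L=G$, apply Lemma \ref{lem:orth}.

Suppose that $L\neq G$, and let $\mathcal{F}$ be the family of proper subgroups. Then $Y\simeq E\mathcal{F}_+\wedge Y$. By compactness it suffices to show, for each $H\ne G$, that
$$\map(T_\xi,G/H_+\wedge Y)\simeq\map\big(D(G/H_+)\wedge T_\xi,Y\big)$$
vanishes. By the Wirthm\"uller isomorphism \cite{LMS}, the dual $D(G/H_+)$ is induced from $H$. It therefore lies in the localizing subcategory generated by the orbits $G/K_+$ with $K\ne G$. Since $G/K_+\wedge T_\xi\simeq G_+\wedge_KT_\xi$, we are in a case already treated.
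\end{proof}

\section{The Equivariant \texorpdfstring{$\Aoo$}{A-infinity} Splitting}\label{sec:split}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Part (1) follows by evaluating Theorem \ref{thm:Aoofil} at $W$.

For (2), consider the $\Aoo$-algebra $\Sigma^\infty_+\{S_k(V;-)\}$ in $\Fil(\C_G)$. For each representation $U$ of each $H\subset G$, the inclusion $S_{k-1}(V;U)^H\subset S_k(V;U)^H$ is an inclusion of compact semialgebraic sets, and hence a cofibration. So the $k$th graded piece is the point-set quotient. By Lemma \ref{lem:lift}(2) it is $M_k(V)^{\Hom(\xi_k,-)}$, which lies in $\D_k(G)$. Theorem \ref{thm:orth} and Lemma \ref{lem:formal} show that the algebra is $\Aoo$-split. Now evaluate at $W$.

For (3), let $H\subset G$, and let $V_\chi$ and $W_\chi$ be the multiplicity spaces of the irreducible $H$-representations. On $H$-fixed points, the map $\colim_kS_k(V;W)\to\Omega\St(V;W)$ is the product of the maps
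$$\colim_kS_k(V_\chi;W_\chi)\longrightarrow\Omega\St(V_\chi;W_\chi).$$
Here we use that the minimal lift of a fixed loop is fixed. If every irreducible $G$-summand of $V$ occurs in $W$, then $V_\chi\neq0$ implies $W_\chi\neq0$. Each factor is then a weak equivalence, by the theorem of Mitchell and Richter recalled in the introduction. Passing to colimits in (2) gives the splitting.

Otherwise take $H=G$. There are $r\ge1$ irreducibles with $V_\chi\ne0=W_\chi$. For these $\St(V_\chi;W_\chi)=U(V_\chi)$, and the remaining factors are simply connected. The geometric fixed points therefore have
$$H_0\big(\Phi^G\Sigma^\infty_+\Omega\St(V;W);\ZZ\big)\cong\ZZ[t_1^{\pm1},\dots,t_r^{\pm1}].$$
A grading with the sphere in weight zero would give this domain a nonnegative grading with $\ZZ$ in weight zero. That is impossible, since every unit of a nonnegatively graded domain has weight zero.
\end{proof}

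\section{The \texorpdfstring{$\E_2$}{E2} Bott Filtration}\label{sec:E2}

Fix $n\ge2$. Put $F_{n,k}=M_k(\CC^n)$ and $\lambda=\diag(z,1,\dots,1)$. As in \cite{HY}, we take the Bott filtration to be $\{\lambda^{-k}F_{n,k}\}$. The filtration $\{S_k(\CC^{n-1};\CC)\}$ is its transpose, up to a permutation of coordinates. We recall from \cite{Bott,Mitchell} that its colimit is weakly equivalent to $\Omega SU(n)$, that
$$H_*(\Omega SU(n);\ZZ)=\ZZ[b_1,\dots,b_{n-1}],\qquad|b_i|=2i,$$
and that the $k$th stage has even cells, with homology the polynomials of degree at most $k$.

In terms of lattices, $\lambda^{-k}F_{n,k}$ consists of the lattices of determinant one that have no poles except one of order at most $k$ at the origin, in the first coordinate. This condition makes sense at any point of the affine line. We will show that it is compatible with the fusion of Beilinson and Drinfeld \cite{BD}.

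\begin{dfn}
Let $\DD$ be the open unit disc, and let $\Div_k$ be the space of monic polynomials of degree $k$ with all roots in $\DD$. For such a polynomial $f$, put $\lambda_f=\diag(f,1,\dots,1)$. Let $Y_k$ be the set of pairs $(f,L)$, where $f\in\Div_k$ and $L\subset\CC(z)^n$ is a free $\CC[z]$-submodule of rank $n$ such that
$$\textstyle\bigwedge^nL=\CC[z]\qquad\text{and}\qquad\lambda_fL\subset\CC[z]^n.$$
\end{dfn}

The map $(f,L)\mapsto E=\lambda_fL$ is a bijection $Y_k\cong Q_k^\circ(\CC^n)$, under which $f$ is the characteristic polynomial. We use it to topologize $Y_k$. Note that $L$ agrees with $\CC[z]^n$ away from the roots of $f$. The commutative monoid $\Div=\coprod\Div_k$ acts on $Y=\coprod Y_k$ by
$$(f,L)\cdot g=(fg,L).$$
This is continuous, being the algebraic map $E\mapsto\lambda_gE$.

\begin{cnstr}\label{cnstr:fusion}
Let $c_1,\dots,c_r\colon\DD\to\DD$ be little discs with disjoint images, and let $(f_j,L_j)\in Y_{k_j}$. Transport each $L_j$ and the roots of each $f_j$ along $c_j$, and call the result $(f_j',L_j')$. Put $f=\prod_jf_j'$. Let $L$ be the unique lattice whose localizations agree with those of $L_j'$ on $c_j(\DD)$, and with those of $\CC[z]^n$ elsewhere.

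Then $(f,L)\in Y_{k_1+\cdots+k_r}$. Indeed, both defining conditions are local. At a point of $c_j(\DD)$ the function $f/f_j'$ is a unit, so $\lambda_{f/f_j'}$ preserves the standard lattice there. For continuity, let $\pi_j$ be the quotient map of $\CC[z]^n$ by $\lambda_{f_j'}L_j'$. The polynomial $f/f_j'$ acts invertibly on this quotient, and $\lambda_fL$ is the kernel of the continuously varying surjection $\bigoplus_j\pi_j\circ\lambda_{f/f_j'}^{-1}$.

The description by localizations shows that this is an action of the little discs operad on $Y$, with unit $(1,\CC[z]^n)$. The operad acts on $\Div$ by the formula for $f$. The product $\Div\times\Div\to\Div$ and the action $Y\times\Div\to Y$ are maps of algebras, because they leave the lattice unchanged.
\end{cnstr}

\begin{thm}\label{thm:E2}
The filtered $\E_2$-algebra $\B(Y,\Div)$ is equivalent, as a filtered space, to the Bott filtration. The resulting identification of its colimit with $\Omega SU(n)\simeq\Omega^2BSU(n)$ is an $\E_2$-map.
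\end{thm}

\begin{proof}
Let $Y^0\subset Y$ and $\Div^0\subset\Div$ be the subspaces on which $f$ is a power of $z$. By Lemma \ref{lem:quot}, in ranks $n$ and $1$, the inclusions are weak equivalences. Sending a loop $\gamma$ to $(z^j,\gamma\,\CC[z]^n)$ identifies $\lambda^{-j}F_{n,j}$ with $Y^0_j$. Under this identification, $z\in\Div^0$ acts by the inclusions of the Bott filtration. So
$$\B_k(Y,\Div)\xleftarrow{\ \sim\ }\B_k(Y^0,\Div^0)=\operatorname*{hocolim}_{j\le k}\lambda^{-j}F_{n,j}\xrightarrow{\ \sim\ }\lambda^{-k}F_{n,k},$$
naturally in $k$.

A point $(f,L)\in Y$ defines a vector bundle $\mathcal{L}$ on the closed disc, with a volume form and a trivialization on the boundary. These form a continuous family, obtained from the universal subsheaf on the Quot scheme. Let $\widetilde Y$ be the space of triples $(f,L,e)$, where $e\colon\mathcal{L}\to\CC^\infty$ is continuous, linear and injective on fibers, and is the standard inclusion $\CC^n\subset\CC^\infty$ on the boundary. The projection $\widetilde Y\to Y$ is a fiber bundle with weakly contractible fibers.

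Both actions lift to $\widetilde Y$. The monoid $\Div$ leaves $L$ and $e$ unchanged. A configuration of little discs uses $e_j$ on the $j$th disc and the standard inclusion elsewhere. Model $BSL_n(\CC)$ by the $n$-planes in $\CC^\infty$ with a volume form. Taking the image of $e$ gives a $\Div$-invariant map of little discs algebras $\widetilde Y\to\Omega^2BSL_n(\CC)$. We obtain $\E_2$-maps
$$\B(Y,\Div)\xleftarrow{\ \sim\ }\B(\widetilde Y,\Div)\longrightarrow\Omega^2BSL_n(\CC).$$
Over a point $\gamma\in\lambda^{-j}F_{n,j}$ of $Y^0$, the columns of $\gamma$ form a frame of $\mathcal{L}$ of volume one, independent of $j$. On the boundary this frame differs from the given trivialization by $\gamma$. So on the Bott filtration, the right-hand map is the clutching equivalence $\Omega SU(n)\simeq\Omega^2BSL_n(\CC)$.
\end{proof}

\begin{rmk}
Hahn and Yuan make $\coprod_kF_{n,k}$ an $\E_2$-algebra with group completion $\Omega U(n)$, and in \cite[Remark 4.8]{HY} they consider refining that structure to a filtered one. Construction \ref{cnstr:fusion} differs from theirs by the twists $\lambda_{f/f_j'}$. For filtered spaces, some such change is forced. A filtered refinement would give an $\E_2$-map from $\coprod_kF_{n,k}$ to the product of $\ZZ$ with the colimit, and this would be a group completion. Thus $\mathbb{CP}^\infty$ would be a direct factor of $BU(n)$. But the Samelson product of generators of $\pi_1U(n)$ and $\pi_{2n-1}U(n)$ has order $n$ \cite{BottSam}.
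\end{rmk}

\section{\texorpdfstring{$\E_2$}{E2} Splittings over Even Rings}\label{sec:even}

Let $A=\Sigma^\infty_+\B(Y,\Div)$ and $C=\gr A$. Then $C_0=\Sph$, and $H_*(C;\ZZ)=\ZZ[b_1,\dots,b_{n-1}]$ with each $b_i$ in weight one. We prove Theorem \ref{thm:C}(1) by the method of even $\E_2$-cells, as used in \cite{LurieRot,HW}; the related obstruction theory of \cite{CM} is the one used in \cite{HY}.

\begin{lem}\label{lem:cells}
The graded $\E_2$-ring $C$ is the colimit of a sequence $\Sph=C^{(0)}\to C^{(1)}\to\cdots$, where $C^{(k)}$ is the pushout of
$$\Sph\longleftarrow\mathrm{Free}_{\E_2}(N_k(k))\longrightarrow C^{(k-1)}$$
and $N_k$ is a finite spectrum with only odd dimensional cells.
\end{lem}

\begin{proof}
Suppose that $C^{(k-1)}\to C$ is an equivalence in weights less than $k$, and let $N_k$ be its fiber in weight $k$. The pushout changes nothing in lower weights, and in weight $k$ it cones off $N_k$. So $C^{(k)}\to C$ is an equivalence through weight $k$, and the colimit is $C$.

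Derived indecomposables preserve colimits, so those of $C$ are $\Sigma N_k$ in weight $k$. The double suspension of the indecomposables is the reduced double bar construction \cite{BM}, \cite[\S13]{GKRW}. Hence $\Sigma^3N_k\simeq(\mathrm{Bar}^{(2)}C)_k$.

The multiplicative bar spectral sequence for $H_*(\mathrm{Bar}\,C;\ZZ)$ begins with an exterior algebra on classes of weight one and degrees $2i+1$. Each weight lies in a single bar filtration, so there are no differentials or extensions. The next bar spectral sequence begins with a divided power algebra on classes of weight one and degrees $2i+2$, and collapses for the same reason. Thus $\Sigma^3N_k$ is bounded below, with finitely generated free homology in even degrees.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(1)]
Let $R_0\to R$ be an $\E_2$-map, where $R_0$ has homotopy in even degrees. We first lift the unit $C\to R_0\wedge C$ along the map of graded $\E_2$-rings
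$$\res(R_0\wedge A)\longrightarrow R_0\wedge C.$$
The fiber in weight $k$ is $R_0\wedge A_{k-1}$, whose homotopy is even because $A_{k-1}$ has even cells. The obstruction to extending a lift from $C^{(k-1)}$ to $C^{(k)}$ lies in $[N_k,R_0\wedge A_{k-1}]$. This group vanishes by Lemma \ref{lem:cells}, so the lift exists.

Its adjoint is a filtered $\E_2$-map $IC\to R_0\wedge A$ that induces the unit on associated gradeds. Compose with $R_0\to R$ and extend $R$-linearly. The resulting map $R\wedge IC\to R\wedge A$ is an equivalence on associated gradeds, and hence an equivalence.
\end{proof}

\section{Obstructions to Further Coherence}\label{sec:obs}

It remains to prove the negative statements. The first concerns the splitting.

\begin{proof}[Proof of Theorem \ref{thm:C}(2)]
Work $p$-locally, and put $T=\Sigma^\infty_+\Omega SU(n)$. Suppose that $T$ underlies a graded $\E_2$-ring with weight zero part $\Sph$. Projection to weight zero is an $\E_2$-augmentation $\epsilon\colon T\to\Sph$. The $\E_2$-map
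$$T\xrightarrow{\ \Delta\ }T\wedge T\xrightarrow{\ \epsilon\wedge1\ }T$$
is the identity on homology, and so is an equivalence. Its composite with the usual augmentation is $\epsilon$. We may therefore assume that $\epsilon$ is the usual augmentation.

The double bar construction of an augmented $\E_2$-algebra is a coalgebra, and its formation commutes with symmetric monoidal functors that preserve colimits \cite[\S5.2.3]{HA}. Apply this to $\Sigma^\infty_+$ and to the functor that forgets the grading. We find that $\Sigma^\infty_+BSU(n)$, with its diagonal, underlies a graded coalgebra with $\Sph$ in weight zero.

So $H^*(BSU(n);\mathbb{F}_p)$ has a weight grading that is additive under cup products and is preserved by Steenrod operations. The class $c_2$ spans $H^4$, so it is homogeneous of some weight $w\ge1$. The nonzero class $c_2^p$ has weight $pw$. It equals $P^2c_2$ for $p$ odd and $Sq^4c_2$ for $p=2$, so it also has weight $w$. This is a contradiction.
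\end{proof}

The second concerns the filtration itself.

\begin{proof}[Proof of Theorem \ref{thm:B}]
The $\E_2$ structure is given by Theorem \ref{thm:E2}. Suppose that the Bott filtration were $\E_3$, inducing the usual product. The bottom cell $S^2\to\Omega SU(n)$ would extend to an $\E_3$-map $\Omega^3S^5\to\Omega SU(n)$.

Use mod $2$ homology. Let $\iota\in H_2(\Omega^3S^5)$ be the generator, and let $y\in H_6(\Omega SU(n))$ be the image of the Dyer--Lashof operation $Q^4\iota$. The class $y$ is obtained from two copies of the bottom cell by a family of binary operations. Since the bottom cell lies in filtration one, $y$ lies in filtration two. It is therefore a polynomial of degree at most two in the $b_i$.

On the other hand, $H_*(\Omega^3S^5)$ embeds in $H_*(QS^2)$, where the Cartan formula shows that $Q^4\iota$ is primitive and the Nishida relations give $Sq^2_*Q^4\iota=\iota^2$ \cite{CLM}. So $y$ is primitive and $Sq^2_*y=b_1^2\neq0$. The only nonzero primitive in $H_6(BU)\supset H_6(\Omega SU(n))$ is $b_3+b_1b_2+b_1^3$. This polynomial has degree three, a contradiction.
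\end{proof}

\end{document}
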